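# The $\mathbb Z_2$-index of gapped fermionic chains: existence and local rigidity down to the optimal decay exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the $\mathbb Z_2$-index of Bourne and Schulz-Baldes exists for gapped ground states of interacting chains with arbitrary pair couplings of size $O(|x-y|^{-\alpha})$, $\alpha>1$. The interaction across a cut may be unbounded. At fixed gap, the index is determined by the state on one interval of bounded length. It therefore cannot change along a merely continuous path unless the gap closes. Both existence and stability fail at $\alpha=1$.

## 1. Setting and results

### 1.1 Setting

Let $\mathcal A$ be the CAR algebra on $\mathbb Z$ with $2m$ Majorana generators per site. Write $\mathcal A_S$ for the subalgebra of $S\subset\mathbb Z$, $\mathcal A_{\rm loc}$ for the local algebra, and $\Theta$ for the parity automorphism. Put $L=\{x\le 0\}$, $R=\{x\ge1\}$ and $\langle x\rangle=1+|x|$. Let $\sigma$ be the automorphism that equals $\Theta$ on $\mathcal A_L$ and the identity on $\mathcal A_R$.

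An *interaction* assigns an even self-adjoint $\Phi(S)\in\mathcal A_S$ to each finite nonempty $S$. Set
$$\|\Phi\|_\alpha=\sup_{x,y}\ \langle x-y\rangle^{\alpha}\sum_{S\ni x,y}\|\Phi(S)\|.$$
If $\|\Phi\|_\alpha<\infty$ for some $\alpha>1$, the finite-volume dynamics converge to a strongly continuous group $\tau$. Its generator $\delta$ has $\mathcal A_{\rm loc}$ as a core, and there $\delta X=i\sum_S[\Phi(S),X]$ [BP, NSY].

A $\Theta$-invariant state $\omega$ is *$\gamma$-gapped for $\Phi$*, where $\gamma>0$, if
$$-i\,\omega(X^*\delta X)\ge\gamma\big(\omega(X^*X)-|\omega(X)|^2\big)\qquad(X\in\mathcal A_{\rm loc}).\tag{1}$$
Equivalently, $\omega$ is a ground state whose GNS Hamiltonian satisfies $H\ge\gamma(1-|\Omega\rangle\langle\Omega|)$. Other ground states may exist. We identify $\mathcal A$ with its GNS image. Since $e^{itH}\in\mathcal A''$ [BR, Prop. 5.3.19], we have $|\Omega\rangle\langle\Omega|\in\mathcal A''$, so $\omega$ is pure.

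Let $U$ be the parity operator, $UX\Omega=\Theta(X)\Omega$. If a unitary $\Gamma$ implements $\sigma$ in the GNS representation, it is unique up to a phase. The index $j(\omega)\in\{\pm1\}$ of [BSB] is then defined by
$$U\Gamma U=j(\omega)\,\Gamma .$$

### 1.2 Previous results

**Existence.** Bourne and Schulz-Baldes [BSB], and independently Matsui [M2], defined $j$ for finite-range interactions. They use the split property, which says that $\mathcal A_R''$ is of type I and which is deduced from Hastings' area law [H, M1].

Kuwahara and Saito [KS] extended the area law to long-range chains; see Liu, Yi, Zhou and Zou [LYZZ] for the split property. These results require the total interaction across a cut to be bounded in norm. For general pair couplings this means $\alpha>2$. Smaller exponents are allowed in [KS] when the long-range part is quadratic in the fermions, but this does not cover, for example, density–density interactions with $1<\alpha\le2$.

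**Stability.** The main theorem of [BSB, §6.5] asserts that, for finite-range interactions, the gap closes along a path of ground states on which $j$ changes. Continuity of the path is expressed there through norms of GNS operators and resolvents. Those norms alone do not distinguish the flat-band chains of Section 7, so we use continuity of the states or of the interactions instead.

Bourne and Ogata [BO] proved that $j$ is invariant along smooth finite-range paths with unique, uniformly gapped ground states. They use bulk automorphic equivalence [MO], which also assumes quantitative differentiability of the ground states. That tool was extended to superpolynomial decay in [BTW].

Mazhar and Shapiro [MS] showed that $j$ is locally constant in the norm topology and classifies certain automorphic paths. They also showed that it is not weak-$*$ continuous in general. For a different index, which needs a $U(1)$ symmetry, Tasaki [T] proved invariance along continuous gapped paths.

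### 1.3 New results

Fix $\varepsilon,J>0$ and $r\in\mathbb N$. Let $\mathcal C$ be the set of interactions $\Phi=\Phi_1+\Phi_2+\Phi_3$ as follows.

| Part | Allowed supports $S$ | Bound |
|---|---|---|
| $\Phi_1$ | unions of two sets of diameter $\le r$ | $\Vert\Phi_1\Vert_{1+\varepsilon}\le J$ |
| $\Phi_2$ | sets of at most $r$ sites | $\Vert\Phi_2\Vert_{3/2+\varepsilon}\le J$ |
| $\Phi_3$ | arbitrary | $\Vert\Phi_3\Vert_{2+\varepsilon}\le J$ |

The first row includes hopping, pairing, density–density, exchange and pair-hopping terms with any exponent $\alpha>1$. No translation invariance or regularity of the couplings is assumed. Let $\mathcal S_\gamma$ be the set of states that are $\gamma$-gapped for some $\Phi\in\mathcal C$. Constants $C$ depend only on $m,\varepsilon,J,r,\gamma$ and on any subscripts shown.

**Theorem 1 (existence).** For every $\omega\in\mathcal S_\gamma$, the algebra $\mathcal A_R''$ is of type I and $\sigma$ is unitarily implemented. Thus $j(\omega)$ is defined. It equals $+1$ exactly when $\mathcal A_R''$ is a factor.

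The next theorem computes $j$ from the energy after a $\pi$-flux is inserted at the cut. Put
$$W_n=\sum_{S\cap(-n,0]\ne\emptyset}\big(\sigma(\Phi(S))-\Phi(S)\big).$$

**Theorem 2 (energy formula).** Let $\omega$ be $\gamma$-gapped for $\Phi\in\mathcal C$. For local $X$, the limit
$$\mathcal E(X)=-i\,\omega(X^*\delta X)+\lim_{n\to\infty}\omega(X^*W_nX)$$
exists, with error at most $C_X\,n^{-\varepsilon/2}$ at stage $n$. Let
$$e_\pm=\inf\{\mathcal E(X):X\in\mathcal A_{\rm loc},\ \Theta X=\pm X,\ \omega(X^*X)=1\}.$$
Then $e_{j(\omega)}=0$ and $e_{-j(\omega)}\ge\gamma$.

**Theorem 3 (local rigidity and gap closing).**

(a) There are $\ell\in\mathbb N$ and $\eta>0$, depending only on $m,\varepsilon,J,r,\gamma$, with the following property. If the restrictions of $\omega,\omega'\in\mathcal S_\gamma$ to some interval of $\ell$ sites differ by less than $\eta$ in norm, then $j(\omega)=j(\omega')$.

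(b) The index is constant on every weak-$*$ continuous path in $\mathcal S_\gamma$. The associated interactions need not vary continuously.

(c) Let $\Phi_s\in\mathcal C$, $s\in[0,1]$, with $s\mapsto\Phi_s(S)$ continuous for each $S$. Suppose each $\Phi_s$ has a unique ground state $\omega_s$, with GNS gap $\gamma(s)\ge0$. If $\gamma(0),\gamma(1)>0$ and $j(\omega_0)\ne j(\omega_1)$, then $\inf_s\gamma(s)=0$.

**Proposition 4 (sharpness).** Theorems 1 and 3 fail for pair couplings of size $O(|x-y|^{-1})$, even for free fermions.

To my knowledge, Theorem 1 is new for interacting chains with unbounded interaction across the cut, and Theorems 2 and 3 are new even for finite-range interactions. The constants $\ell,\eta$ come from compactness and are not explicit. I do not claim that the exponents in the last two rows of the table are optimal.

**Method.** We add positive terms to $H$ that cancel the long-range coupling across the cut and have finite total expectation in $\Omega$. Injectivity of the half-chain algebra then turns the gap into the split property, with no use of an area law.

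Several ingredients have known origins. The energy filter is of the kind used in quasi-adiabatic continuation [BMNS]. Bounding fluctuations by a double commutator is standard; see [KK] for related entanglement bounds in long-range models. Proposition 9 is inspired by Hastings' factorization of the ground-state projection [H] and by Connes' use of compact operators in $C^*(N,N')$ [Co].

## 2. A Lieb–Robinson bound with subexponential growth

Put $\alpha=1+\varepsilon$ and $F(x)=\langle x\rangle^{-\alpha}$. Then $F\in\ell^1$ and $F*F\le CF$.

Let $E_x$ be the average of the $2^{2m}$ automorphisms that change signs of the Majorana generators at $x$. The $E_x$ are commuting conditional expectations onto $\mathcal A_{\mathbb Z\setminus\{x\}}$. Define
$$\partial_xX=\|X-E_xX\|,\qquad E_S=\prod_{x\in S}E_x.$$
Telescoping gives $\|X-E_SX\|\le\sum_{x\in S}\partial_xX$. Hence, for homogeneous $Z\in\mathcal A_S$ and homogeneous $X$, the graded commutator satisfies
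$$\|[Z,X]_\pm\|\le2\|Z\|\sum_{x\in S}\partial_xX.\tag{2}$$
For even $Z$, this holds for the ordinary commutator and every $X$.

The standard bound [HK] grows like $e^{C|t|}$, which is too fast for an exact energy filter. We improve it.

**Lemma 5.** Let $\|\Phi\|_\alpha\le J'$ and $\beta=\log_2(1+1/\alpha)<1$. There is $C=C(\alpha,J')$ such that, for all $X\in\mathcal A$, $z\in\mathbb Z$ and $t\in\mathbb R$,
$$\partial_z(\tau_tX)\le\partial_zX+C|t|e^{C|t|^\beta}\sum_yF(z-y)\,\partial_yX .$$

*Proof.* In finite volume, write the Hamiltonian as $H'+H''$, where $H''$ collects the terms containing $z$. Since $1-E_z$ commutes with $[H',\cdot]$,
$$\tfrac d{dt}(1-E_z)X(t)=i[H',(1-E_z)X(t)]+i(1-E_z)[H'',X(t)].$$
The first term generates isometries. By (2), for $t\ge0$,
$$\partial_zX(t)\le\partial_zX+4J'\int_0^t\sum_yF(z-y)\,\partial_yX(s)\,ds.$$
Iterate, use $F*F\le CF$, and pass to infinite volume. Negative times are treated in the same way. This proves the lemma for $|t|\le1$.

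Now suppose that for some $t$ and some $\lambda\ge1$,
$$\partial_z(\tau_tX)\le\lambda\sum_yF(z-y)\,\partial_yX\quad\text{for all }z,X.\tag{3}$$
Fix $z$ and let $S=\{y:\lambda F(z-y)>2\}$. Apply (3) to $E_SX$, noting that $\partial_y(E_SX)$ vanishes for $y\in S$ and is at most $\partial_yX$ otherwise. For the remainder use
$$\partial_z\big(\tau_t(X-E_SX)\big)\le2\|X-E_SX\|\le2\sum_{y\in S}\partial_yX.$$
Thus (3) also holds with $\lambda F$ replaced by $f=\min(2,\lambda F)$.

We have $\|f\|_1\le C\lambda^{1/\alpha}$, and so
$$(f*f)(x)\le2\|f\|_1\sup_{|y|\ge|x|/2}f(y)\le C\lambda^{1+1/\alpha}F(x).$$
Applying the improved bound twice gives (3) at time $2t$ with constant $C\lambda^{1+1/\alpha}$. By induction, (3) holds for $|t|\le2^n$ with $\log\lambda\le C(1+1/\alpha)^n=C2^{n\beta}$. This proves the lemma for $|t|>1$. ∎

Let $\mathcal D=\{X:\sum_x\partial_xX<\infty\}$. By Lemma 5, $\mathcal D$ is invariant under every such dynamics. By (2),
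$$\sum_S\|[\Phi(S),X]\|\le2J'\sum_x\partial_xX.$$
If $X\in\mathcal D$, its tracial conditional expectations $X_n\in\mathcal A_{[-n,n]}$ satisfy $X_n\to X$ and $\sum_x\partial_x(X-X_n)\to0$, by dominated convergence. Since $\delta$ is closed, $\mathcal D\subset D(\delta)$ and $\delta X=i\sum_S[\Phi(S),X]$ on $\mathcal D$.

Consequently, for two such dynamics and $X\in\mathcal D$,
$$\tfrac d{ds}\,\tau_{t-s}\tau'_s(X)=\tau_{t-s}\big((\delta'-\delta)(\tau'_sX)\big).\tag{4}$$
The same holds if $\tau$ is perturbed by a self-adjoint element of $\mathcal A$.

## 3. The interaction across the cut

From now on fix $\Phi\in\mathcal C$ and a $\gamma$-gapped state $\omega$. Call $S$ *crossing* if it meets both $L$ and $R$.

### 3.1 Decomposition

Collect into an interaction $v$ all crossing terms of $\Phi_3$, together with the crossing terms of $\Phi_1$ that meet $(-r,0]$. Then
$$\sum_{S\ni x}\|v(S)\|\le CF(x)\qquad(x\in L),\tag{5}$$
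so $V=\sum_Sv(S)$ converges in norm. For each remaining crossing term of $\Phi_1$, both $S\cap L$ and $S\cap R$ have diameter at most $r$.

Expand each remaining crossing term $h=\Phi_1(S)$ or $h=\Phi_2(S)$ as $h=\sum_PPB_P$. Here $P$ runs over the boundedly many Majorana monomials of $\mathcal A_{S\cap L}$, normalized to be self-adjoint unitaries, and
$$B_P=E_{S\cap L}(Ph)\in\mathcal A_{S\cap R}.$$
The element $B_P$ has the parity of $P$ and norm at most $\|h\|$. It is self-adjoint if $P$ is even and skew-adjoint if $P$ is odd. Writing $\tilde X=X-\omega(X)$, we have
$$PB_P=\tilde P\tilde B_P+\omega(B_P)P+\omega(P)\tilde B_P.$$
The last two terms vanish for odd $P$. Assign them to $S\cap L$ and $S\cap R$, and add them to the non-crossing terms of $\Phi$. This gives an interaction $\Phi^0$ with no crossing terms and $\|\Phi^0\|_\alpha\le C$. Its dynamics $\tau^0$, with generator $\delta^0$, preserves $\mathcal A_L$ and commutes with $\Theta$.

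We group the terms $\tilde P\tilde B_P$ into products $A_\nu G_\nu$, $\nu\in I$, where
$$A_\nu\in\mathcal A_{T_\nu},\quad T_\nu\subset L,\qquad G_\nu=\sum_{Y\subset R}G_{\nu Y},\quad G_{\nu Y}\in\mathcal A_Y.$$

* For $\Phi_1$, take $\nu=(T,P)$ with $T=S\cap L$. Set $T_\nu=T$ and $A_\nu=\tilde P$, and let $G_{\nu Y}$ be the coefficient $\tilde B_P$ of $\Phi_1(T\cup Y)$.
* For $\Phi_2(S)\ne0$, take $\nu=(S,P)$. Set $T_\nu=S\cap L$, $A_\nu=w_S\tilde P$ and $G_\nu=G_{\nu,S\cap R}=w_S^{-1}\tilde B_P$, where $w_S^2=\|\Phi_2(S)\|(\operatorname{diam}S)^{1/2}$.

All the sets $T_\nu$ and $Y$ have at most $r+1$ sites. Also $A_\nu=A_\nu^*$ and $\omega(A_\nu)=\omega(G_\nu)=0$. On $\mathcal D$,
$$(\delta-\delta^0)X=i[V,X]+i\sum_\nu[A_\nu G_\nu,X].\tag{6}$$
Define
$$a_\nu=\|A_\nu\|,\quad\kappa_{\nu y}=\sum_{Y\ni y}\|G_{\nu Y}\|,\quad\kappa_\nu^2=\sum_y\kappa_{\nu y}^2,\quad I_n=\{\nu:T_\nu\cap(-n,0]\neq\emptyset\}.$$

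**Lemma 6.**

(i) For $x\in L$, $\ \sum_{\nu:T_\nu\ni x}a_\nu^2\le C$ and $\sum_{\nu:T_\nu\ni x}\kappa_\nu^2\le CF(x)$.

(ii) $\sup_y\sum_{\nu\notin I_n}a_\nu\kappa_{\nu y}\le Cn^{-\varepsilon}$.

(iii) The terms $G_{\nu Y}^*G_{\nu Y'}$, $\nu\in I_n$, assigned to $Y\cup Y'$, form an interaction with $\|\cdot\|_\alpha\le C$. Moreover $\sum_{\nu\in I_n}(a_\nu^2+\|G_\nu\|^2)<\infty$.

(iv) For local $X$, $\ \|G_\nu X\Omega\|\le C_X\kappa_\nu$.

*Proof.* Consider first the indices coming from $\Phi_1$. Each $x$ lies in boundedly many $T_\nu$, and $\kappa_{\nu y}\le2JF(x-y)$ for $x\in T_\nu$. Since $\sum_{y\ge1}F(x-y)^2\le C\langle x\rangle^{-1-2\varepsilon}$, this gives (i). Summing over $x\le-n$ gives (ii).

For (iii), fix $y,y'$. The pairs with $y\in Y$ and $y'\in Y'$ contribute at most
$$\sum_\nu\kappa_{\nu y}\kappa_{\nu y'}\le C(F*F)(y-y').$$
Pairs with $y,y'\in Y$ occur only if $|y-y'|\le r$, and contribute at most $\sum_\nu\kappa_{\nu y}\sum_z\kappa_{\nu z}\le C$. The other cases are symmetric. Only finitely many of these indices lie in $I_n$.

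For the indices coming from $\Phi_2$,
$$a_\nu^2\le4\|\Phi_2(S)\|(\operatorname{diam}S)^{1/2},\qquad\|G_\nu\|^2\le\kappa_\nu^2\le4r\|\Phi_2(S)\|(\operatorname{diam}S)^{-1/2}.$$
If $x\in S\cap L$, then $\langle x\rangle\le\operatorname{diam}S\le2\max_{y\in S}|x-y|$. The two sums in (i) are therefore bounded by
$$C\sum_y\langle x-y\rangle^{-1-\varepsilon}\le C\qquad\text{and}\qquad C\langle x\rangle^{-1/2}\sum_{y\ge1}\langle x-y\rangle^{-3/2-\varepsilon}\le CF(x).$$
Parts (ii) and (iii) follow from (i) and the bounds $a_\nu\kappa_{\nu y}\le4\|\Phi_2(S)\|\mathbf 1_{y\in S}$ and $\|G_\nu\|^2\le4\|\Phi_2(S)\|$.

For (iv), drop $\nu$ and first take $X=1$. If $G$ is odd, it is skew-adjoint and $G^2=\frac12\sum_{Y\cap Y'\ne\emptyset}\{G_Y,G_{Y'}\}$. Hence $\|G\|^2\le\kappa^2$.

If $G$ is even, it is self-adjoint, lies in $\mathcal D$, and satisfies $G\Omega\perp\Omega$. Therefore
$$2\gamma\|G\Omega\|^2\le2\langle G\Omega,HG\Omega\rangle=|\omega([G,\delta G])|\le\sum_{Y',S,Y}\big\|[G_{Y'},[\Phi(S),G_Y]]\big\|.$$
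A nonzero term requires $S$ to meet $Y$, and $Y'$ to meet $S$ or $Y$. These two cases contribute at most $C\sum_{y,y'}\kappa_yF(y-y')\kappa_{y'}$ and $C\sum_y\kappa_y^2$. Both are at most $C\kappa^2$.

For homogeneous local $X$, move $G$ past $X$ using (2) and $\partial_yG\le2\kappa$. The general case follows by linearity. ∎

### 3.2 Approximate annihilators on the left half-line

**Lemma 7.** There are $b_\nu\in\mathcal A_L$, of the same parity as $A_\nu$, such that
$$A_\nu=b_\nu+b_\nu^*,\qquad\|b_\nu\|\le Ca_\nu,\qquad\sum_\nu\|b_\nu X\Omega\|^2\le C_X\quad(X\in\mathcal A_{\rm loc}).$$

*Proof.* Choose $1<p<1/\beta$ and $c>0$ with $c\sum_{k\ge1}k^{-p}=\gamma/2$. Put
$$\varphi(t)=\prod_{k\ge1}\frac{\sin(ck^{-p}t)}{ck^{-p}t}.$$
Counting the factors with $ck^{-p}|t|\ge2$ gives $|\varphi(t)|\le2e^{-c'|t|^{1/p}}$ with $c'>0$. Hence $|\varphi(t)|e^{C|t|^\beta}$ is integrable for every $C$.

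The function $\varphi$ is the characteristic function of a symmetric probability measure on $[-\gamma/2,\gamma/2]$. Fourier inversion therefore gives
$$\int\varphi(t)\frac{e^{itE}-1}{t}\,dt=i\pi\qquad(E\ge\gamma).\tag{7}$$
Define
$$b_\nu=\tfrac12A_\nu+\frac i{2\pi}\int\varphi(t)\,\frac{\tau^0_tA_\nu-A_\nu}{t}\,dt.\tag{8}$$
The integral is self-adjoint, and $\|\tau_t^0A_\nu-A_\nu\|\le C|t|a_\nu$. This gives every claim except the last.

Since $A_\nu\Omega\perp\Omega$, equation (7) shows that (8), with $\tau$ in place of $\tau^0$, would annihilate $\Omega$. Hence
$$\|b_\nu\Omega\|\le\frac1{2\pi}\int\frac{|\varphi(t)|}{|t|}\,\|(\tau_t^0A_\nu-\tau_tA_\nu)\Omega\|\,dt.\tag{9}$$

Let $g=F^{1/2}\in\ell^2$. For homogeneous $Z\in\mathcal A_L\cap\mathcal D$ we have $[A_\mu G_\mu,Z]=\pm[A_\mu,Z]_\pm G_\mu$. By (2), (5), (6), Lemma 6(i) and (iv), and Cauchy–Schwarz,
$$\|((\delta-\delta^0)Z)\Omega\|\le C\sum_{z\in L}\partial_zZ\,\Big(F(z)+\sum_{\mu:T_\mu\ni z}a_\mu\kappa_\mu\Big)\le C\sum_zg(z)\,\partial_zZ.$$
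Apply this to $Z=\tau_s^0A_\nu$ in (4). Using Lemma 5 and the $\tau$-invariance of $\omega$, we obtain
$$\|(\tau_t^0A_\nu-\tau_tA_\nu)\Omega\|\le C|t|e^{C|t|^\beta}a_\nu\sum_{x\in T_\nu}(F*g)(x).$$
By (9), $\|b_\nu\Omega\|\le Ca_\nu\sum_{x\in T_\nu}(F*g)(x)$.

We also have $\partial_zb_\nu\le Ca_\nu\sum_{x\in T_\nu}F(z-x)$. For $z\notin T_\nu$ this follows from Lemma 5 and (8), and for $z\in T_\nu$ from the norm bound. Thus, for homogeneous $X\in\mathcal A_\Lambda$ with $\Lambda$ finite, (2) gives
$$\|b_\nu X\Omega\|\le C\|X\|a_\nu\sum_{x\in T_\nu}u(x),\qquad u=F*(g+\mathbf 1_\Lambda)\in\ell^2.$$
Square and sum over $\nu$, using $|T_\nu|\le r+1$ and Lemma 6(i). ∎

## 4. A decoupled Hamiltonian

For both parities, $b_\nu G_\nu=G_\nu^*b_\nu$. Hence
$$A_\nu G_\nu=b_\nu^*G_\nu+G_\nu^*b_\nu.\tag{10}$$
Define the even elements
$$Q_n=\sum_{\nu\in I_n}(b_\nu-G_\nu)^*(b_\nu-G_\nu)=\sum_{\nu\in I_n}\big(b_\nu^*b_\nu+G_\nu^*G_\nu-A_\nu G_\nu\big).\tag{11}$$
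These sums converge in norm by Lemma 6(iii).

The operators $K_n=H-V+Q_n$ increase with $n$ and are bounded below by $-\|V\|$. Their forms converge to
$$q(\xi)=\|H^{1/2}\xi\|^2-\langle\xi,V\xi\rangle+\sum_{\nu\in I}\|(b_\nu-G_\nu)\xi\|^2.\tag{12}$$
By Lemmas 6 and 7, $q$ is finite on the dense set $\mathcal A_{\rm loc}\Omega$. By the monotone convergence theorem for closed forms [S], $q$, on the domain where it is finite, is the form of a self-adjoint operator $K\ge-\|V\|$, and $K_n\to K$ in the strong resolvent sense. In particular, $U$ commutes with $K$.

**Lemma 8.** Let $M=\mathcal A_R''$. Then $e^{itK}Me^{-itK}=M$ for all $t$.

*Proof.* Let $\Psi_n$ consist of the terms of $\Phi^0$ in $R$ and the terms in Lemma 6(iii). Then $\|\Psi_n\|_\alpha\le C$ uniformly in $n$, and its dynamics $\rho^n$ preserves $\mathcal A_R$.

The operator $K_n$ implements the dynamics with generator $\delta_n=\delta+i[Q_n-V,\cdot]$. Each $b_\nu^*b_\nu$ is an even element of $\mathcal A_L$, so it commutes with $\mathcal A_R$. For $Z\in\mathcal A_R\cap\mathcal D$, equations (6) and (11) give
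$$(\delta_n-\delta_{\Psi_n})Z=i\sum_{\nu\notin I_n}[A_\nu G_\nu,Z].$$
By (2) and Lemma 6(ii), this has norm at most $Cn^{-\varepsilon}\sum_y\partial_yZ$. For local $B\in\mathcal A_R$, equation (4) and Lemma 5 applied to $\rho^n$ now give
$$\|e^{itK_n}Be^{-itK_n}-\rho^n_t(B)\|\le C_{B,t}\,n^{-\varepsilon}.$$
So $e^{itK}Be^{-itK}$ is the strong limit of the elements $\rho_t^n(B)\in M$. This gives one inclusion, and replacing $t$ by $-t$ gives equality. ∎

For large $n$,
$$K+V-Q_n\ \text{ has a simple isolated eigenvalue.}\tag{13}$$
Indeed, its form is
$$\|H^{1/2}\xi\|^2+\sum_{\nu\notin I_n}\|(b_\nu-G_\nu)\xi\|^2.$$
This is at least $\gamma\|\xi\|^2$ for $\xi\perp\Omega$, while its value at $\Omega$ tends to $0$. So its spectral projection for $(-\infty,\gamma)$ has rank exactly one for large $n$.

## 5. Proof of Theorem 1

We use three classical facts.

* **Borchers–Arveson** [BR, Thm. 3.2.46]. Suppose $K$ is bounded below and $e^{itK}$ normalizes a von Neumann algebra $N$. Then the induced automorphisms of $N$ are implemented by a group $e^{itK_1}\in N$ with $K_1\ge0$.
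* **Connes, Effros–Lance** [Co, EL]. If $N$ is a hyperfinite factor on a separable Hilbert space, multiplication induces an isomorphism $N\otimes_{\min}N'\cong C^*(N,N')$.
* A tensor product of factors is of type I only if both factors are [Ta, Thm. V.2.30].

**Proposition 9.** Let $N$ be a hyperfinite factor on a separable Hilbert space, normalized by a self-adjoint unitary $U$. Let $K$ be self-adjoint and bounded below, with $e^{itK}Ne^{-itK}=N$ for all $t$. Suppose that $K+Z$ has an isolated eigenvalue of finite multiplicity for some $Z=Z^*\in C^*(N,N',U)$. Then $N$ is of type I.

*Proof.* Put $\mathfrak B=C^*(N,N')$. It acts irreducibly because $N$ is a factor. Also $C^*(N,N',U)=\mathfrak B+\mathfrak BU$, since the right side is the image of $\mathfrak B\rtimes\mathbb Z_2$.

Take $K_1$ from the Borchers–Arveson theorem. The groups $e^{itK}$ and $e^{isK_1}$ commute, so $e^{itK}e^{-itK_1}=e^{itK_2}$ is a unitary group in $N'$. Since $N$ is a factor, nonzero spectral projections of $K_1$ and $K_2$ have nonzero product. As $K$ is bounded below, so is $K_2$. Therefore
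$$e^{-K}=e^{-K_1}e^{-K_2}\in\mathfrak B.$$
It follows that the resolvents of $K$ lie in $\mathfrak B$. By a Neumann series, $(K+Z+\lambda)^{-1}\in\mathfrak B+\mathfrak BU$ for large $\lambda$. Functional calculus then gives a nonzero finite-rank projection $e=x-w$ with $x\in\mathfrak B$ and $w\in\mathfrak BU$.

Suppose that $\mathfrak B$ contains no nonzero compact operator. For $b\in\mathfrak B$, the operator $xbx^*-wbw^*$ is compact and lies in $\mathfrak B$, so it vanishes. By irreducibility it vanishes for every bounded $b$. Taking $b$ of rank one shows that $w$ is a scalar multiple of $x$. Then $e\in\mathfrak B$, a contradiction.

Being irreducible, $\mathfrak B$ therefore contains all compact operators. A rank-one projection $e_0$ satisfies $e_0\mathfrak Be_0=\mathbb Ce_0$. Its image in $N\otimes_{\min}N'$ is thus a minimal projection of the weak closure $N\bar\otimes N'$. Hence $N\bar\otimes N'$ is of type I, and so is $N$. ∎

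We apply this with $Z=V-Q_n$, using (13) and Lemma 8.

Even elements of $\mathcal A_L$ lie in $M'$, and $aU\in M'$ for odd $a\in\mathcal A_L$. Hence even elements of $M$ commute with $\mathcal A_L$. By purity, even central elements of $M$ are scalars. The centre of $M$ is therefore either $\mathbb C$, or $\mathbb C+\mathbb Cz$ with $z$ an odd self-adjoint unitary.

**Case 1: $M$ is a factor.** We have $\mathcal A\subset C^*(M,M',U)$, so Proposition 9 shows that $M$ is of type I. There is then a self-adjoint unitary $z\in M$, unique up to sign, implementing $\operatorname{Ad}U$ on $M$. It is even, since $UzU=z^3=z$. The unitary $\Gamma=Uz$ implements $\sigma$ and is even. Thus $j(\omega)=+1$.

**Case 2: the centre is $\mathbb C+\mathbb Cz$.** The unitary $\Gamma=z$ commutes with $\mathcal A_R$ and with even elements of $\mathcal A_L$, and anticommutes with odd elements of $\mathcal A_L$. It implements $\sigma$, and $j(\omega)=-1$.

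Let $N=(M\cup\{U\})''$. It is generated by the increasing finite-dimensional algebras $C^*(\mathcal A_{[1,n]},U)$ and is normalized by $e^{itK}$. The normal map $w\mapsto\frac12(w+zwz)$ sends the dense subalgebra $M+MU$ into $M$, so $N\cap\{z\}'=M$. A central element of $N$ is therefore an even central element of $M$, and $N$ is a factor.

Even elements of $\mathcal A_L$ lie in $N'$, and $aUz\in N'$ for odd $a\in\mathcal A_L$. Hence $\mathcal A\subset C^*(N,N')$, and Proposition 9 shows that $N$ is of type I. Finally, $M=N\cap\{z\}'$ is a direct sum of two corners of $N$, so it is of type I. This proves Theorem 1. ∎

In both cases $\Gamma$ is self-adjoint, and $z$ is determined up to sign by $M$ and $U$. Hence $e^{itK}ze^{-itK}=\pm z$, and continuity in $t$ forces the plus sign. We conclude that
$$\Gamma K\Gamma=K.\tag{14}$$

## 6. Proofs of Theorems 2 and 3

### Proof of Theorem 2

**The limit.** Let $\xi=X\Omega$ with $X$ local. By (14), $\Gamma\xi$ lies in the form domain of $K$ and $q(\Gamma\xi)=q(\xi)$. The elements $b_\nu^*b_\nu$ and $G_\nu^*G_\nu$ are $\sigma$-invariant. So (11) and (12) give
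$$\|H^{1/2}\Gamma\xi\|^2=\|H^{1/2}\xi\|^2+\lim_n\langle\xi,W_n'\xi\rangle,\qquad W'_n=(\sigma-\mathrm{id})\Big(V+\sum_{\nu\in I_n}A_\nu G_\nu\Big).$$
All terms of $\Phi^0$ are $\sigma$-invariant. Thus $W_n'-W_n$ involves only those $v(S)$ with $S\cap(-n,0]=\emptyset$, and (5) gives $\|W_n'-W_n\|\le Cn^{-\varepsilon}$.

We have $\sigma(A_\nu G_\nu)=\pm A_\nu G_\nu$. By (10) and Lemmas 6 and 7,
$$\sum_{\nu\notin I_n}|\langle\xi,A_\nu G_\nu\xi\rangle|\le2\Big(\sum_\nu\|b_\nu\xi\|^2\Big)^{1/2}\Big(\sum_{\nu\notin I_n}\|G_\nu\xi\|^2\Big)^{1/2}\le C_Xn^{-\varepsilon/2}.$$
This proves convergence at the stated rate, and the identity
$$\mathcal E(X)=\|H^{1/2}\Gamma X\Omega\|^2.\tag{15}$$

**The lower bound.** If $X$ has parity $-j(\omega)$, then $\Gamma X\Omega$ is odd and hence orthogonal to $\Omega$. So $\mathcal E(X)\ge\gamma\,\omega(X^*X)$.

**The zero infimum.** Give $\mathcal Q=D(H^{1/2})$ the norm $\|(1+H)^{1/2}\cdot\|$. Taking $X=1$ above shows that $\psi=\Gamma\Omega\in\mathcal Q$.

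Every $X\in D(\delta)$ preserves $D(H)$, with $[H,X]=-i\delta X$. By interpolation, $X$ acts on $\mathcal Q$ with norm at most $\|X\|+\|\delta X\|$. Since $\mathcal A_{\rm loc}$ is a core for $\delta$, the closure $\mathcal V$ of $\mathcal A_{\rm loc}\psi$ in $\mathcal Q$ contains $D(\delta)\psi$.

By Kaplansky's density theorem, choose contractions $Z_k\in\mathcal A$ converging strongly to $|\Omega\rangle\langle\psi|$. Let $f$ be the standard Gaussian density and put $X_k=\int f(t)\tau_t(Z_k)\,dt$. Then $\|X_k\|\le1$ and $\|\delta X_k\|\le\|f'\|_1$, so $X_k\psi$ is a bounded sequence in $\mathcal V$. In the Hilbert space norm,
$$X_k\psi\to\langle\psi,e^{-H^2/2}\psi\rangle\,\Omega,$$
and the coefficient is positive. The sequence therefore converges weakly in $\mathcal Q$, and $\Omega\in\mathcal V$.

Since $\mathcal A_{\rm loc}\psi=\Gamma\mathcal A_{\rm loc}\Omega$, there are local $X'_k$ with $\Gamma X_k'\Omega\to\Omega$ in $\mathcal Q$. Applying $\frac12(1+U)$ replaces $X_k'$ by its part of parity $j(\omega)$ and preserves this convergence. By (15), $e_{j(\omega)}=0$. ∎

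### Proof of Theorem 3

Give $\mathcal C$ the topology of termwise convergence. Each row of the table defines a compact metrizable set, by a diagonal argument and Fatou's lemma. Hence $\mathcal C$ is compact. The tail bound
$$\sum_{S\ni x,\ S\not\subset[x-k,x+k]}\|\Phi(S)\|\le Ck^{-\varepsilon}$$
shows that $W_n$, and $\delta X$ for local $X$, depend norm-continuously on $\Phi\in\mathcal C$. So (1) is a closed condition, and
$$\mathcal G=\{(\Phi,\omega):\Phi\in\mathcal C,\ \omega\text{ is $\gamma$-gapped for }\Phi\}$$
is compact, with the weak-$*$ topology on states.

For fixed local $X$, Theorem 2 exhibits $\mathcal E(X)$ as a uniform limit of continuous functions on $\mathcal G$. It is therefore continuous. The same theorem gives
$$\{(\Phi,\omega)\in\mathcal G:j(\omega)=\pm1\}=\bigcup_{X\in\mathcal A_{\rm loc},\ \Theta X=\pm X}\{\mathcal E(X)<\gamma\,\omega(X^*X)\}.$$
These two sets are open and complementary, hence compact. Their projections $\mathcal S_\gamma^\pm$ to the state space are compact. They are disjoint because $j$ depends only on the state. This proves (b).

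For (a), note that $\mathcal S_\gamma$ is translation invariant. So is $j$, because moving the cut by one site multiplies $\Gamma$ by the even on-site parity operator. If (a) failed, we could translate the intervals to obtain states $\omega_k^\pm\in\mathcal S_\gamma^\pm$ that differ by at most $1/k$ on $[-k,k]$. Along a subsequence they would converge to a common state in $\mathcal S_\gamma^+\cap\mathcal S_\gamma^-$, which is impossible.

For (c), suppose $\gamma=\inf_s\gamma(s)>0$. A unique ground state is pure and $\Theta$-invariant. Its GNS Hamiltonian has one-dimensional kernel, because every unit vector in the kernel defines a ground state. Thus $(\Phi_s,\omega_s)\in\mathcal G$. If $s_k\to s$, every limit point of $\omega_{s_k}$ is a ground state of $\Phi_s$, since $\mathcal G$ is closed, and so equals $\omega_s$. The path of states is therefore weak-$*$ continuous, and (b) gives $j(\omega_0)=j(\omega_1)$. ∎

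## 7. Proof of Proposition 4

Take $m=1$, with Majorana generators $c_x,d_x$. Let $(u_n)$ be a real sequence such that $\hat u(\zeta)=\sum_nu_n\zeta^n$ has modulus one on the unit circle. Then $c_x\mapsto c_x$, $d_x\mapsto\sum_nu_nd_{x+n}$ is a Bogoliubov automorphism. It carries the on-site model $\sum_xic_xd_x$ to the quasi-free model
$$H_u=\sum_{x,n}u_n\,ic_xd_{x+n}.$$
Hence $H_u$ has a unique ground state $\omega_u$, with gap $2$. This state is quasi-free, with $\omega_u(ic_xd_y)=-u_{y-x}$ and $\omega_u(c_xc_y)=\omega_u(d_xd_y)=\delta_{xy}$.

**Failure of stability.** For $s\in[0,1]$, take $\hat u(\zeta)=(\zeta+s)/(1+s\zeta)$. The nonzero coefficients are
$$u_0=s,\qquad u_n=(1-s^2)(-s)^{n-1}\quad(n\ge1).$$
They are continuous in $s$ and satisfy $|u_n|\le2/n$ for $n\ge1$ and $\sum_{n\ge1}|u_n|\le2$. So the corresponding interactions satisfy $\|\Phi_s\|_1\le5$, and their ground states $\omega_s$ form a weak-$*$ continuous path with constant gap.

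At $s=1$ the model is on-site, so $j(\omega_1)=+1$. At $s=0$ it is the Kitaev chain $\sum_xic_xd_{x+1}$. There $\omega_0\circ\sigma=\omega_0\circ\operatorname{Ad}c_0$, so $\Gamma\Omega$ is a multiple of $c_0\Omega$ and $j(\omega_0)=-1$.

On each interval $[0,s_0]$ with $s_0<1$, the couplings decay exponentially, uniformly in $s$. Theorem 3 therefore gives $j(\omega_s)=-1$ for all $s<1$. The index jumps at $s=1$ while the gap stays equal to $2$, so all three parts of Theorem 3 fail at exponent $1$.

**Failure of existence.** Take $\hat u(e^{ik})=e^{ik/2}$ for $|k|<\pi$. Then
$$u_n=\frac{(-1)^n}{\pi(\frac12-n)}=O(\langle n\rangle^{-1}).$$
These couplings are not absolutely summable, but the quasi-free dynamics is defined by the Bogoliubov automorphism above. The covariances of $\omega_u$ and $\omega_u\circ\sigma$ differ by an operator whose squared Hilbert–Schmidt norm is a positive multiple of $\sum_n|n|u_n^2=\infty$. Two pure quasi-free states are equivalent exactly when their covariances differ by a Hilbert–Schmidt operator [A]. So $\sigma$ is not implemented, and $j(\omega_u)$ is undefined. ∎
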